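\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb R\mathbb P^1}}

\begin{document}

\title[M\"obius disjointness without KAM]{Growth in a strip and M\"obius disjointness for almost reducible quasiperiodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
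Huang, Wang, Wang and Zhou proved that the projective action of an almost reducible analytic one-frequency $SL(2,\R)$-cocycle is disjoint from the M\"obius function. We give a short proof which treats all irrational frequencies at once and uses neither KAM theory nor Aubry duality. If the Lyapunov exponent vanishes in a complex strip, a doubling inequality shows that the mean complexity of the action is at most $C(\ln N)^5$ for infinitely many times $N$. The criterion of Huang, Wang and Ye then applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, $\alpha\in\R\setminus\Q$ and $A\in C^\omega(\T,SL(2,\R))$. The quasi-periodic cocycle $(\alpha,A)$ acts on $\T\times\R^2$ by $(x,v)\mapsto(x+\alpha,A(x)v)$. Passing from vectors to lines, we obtain a homeomorphism of zero topological entropy
\[
T_{(\alpha,A)}:\T\times\RP\to\T\times\RP,\qquad (x,\varphi)\mapsto(x+\alpha,A(x)\cdot\varphi).
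\]

Write $\mu$ for the M\"obius function. A homeomorphism $T$ of a compact metric space $X$ is \emph{M\"obius disjoint} if
\[
\sum_{n\le N}\mu(n)f(T^np)=o(N)\qquad\text{for all } f\in C(X) \text{ and all } p\in X.
\]

\begin{Conjecture}[Sarnak \cite{S}]
Zero topological entropy implies M\"obius disjointness.
\end{Conjecture}

When $A$ takes values in $SO(2,\R)$, the map $T_{(\alpha,A)}$ is a skew translation of the torus. For analytic skew translations the conjecture is due to Liu and Sarnak \cite{LS15}, under an extra condition, and to Wang \cite{W17} in general. The regularity was later lowered in \cite{HWY19,KLR21,dF22}. In the non-commutative setting, Huang, Wang, Wang and Zhou \cite[Theorem 1.2]{HWWZ} treated the cocycles which are \emph{almost reducible}, meaning that they have analytic conjugates converging to a constant. Our purpose is to give a simple proof of their theorem.

\begin{Theorem}\label{thm-main}
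For every $\alpha\in\R\setminus\Q$ and every $A\in C^\omega(\T,SL(2,\R))$ such that $(\alpha,A)$ is almost reducible, $T_{(\alpha,A)}$ is M\"obius disjoint.
\end{Theorem}

We use very little of the hypothesis. A cocycle is \emph{subcritical} if its Lyapunov exponent vanishes on all horizontal circles in some strip around $\T$. An almost reducible cocycle either has positive exponent or is subcritical (Lemma \ref{lem-dichotomy}), and what we prove is the following.

\begin{Theorem}\label{thm-noncritical}
Let $\alpha\in\R\setminus\Q$ and $A\in C^\omega(\T,SL(2,\R))$. If $(\alpha,A)$ is subcritical or has positive Lyapunov exponent, then $T_{(\alpha,A)}$ is M\"obius disjoint.
\end{Theorem}

The Almost Reducibility Conjecture, now a theorem \cite{A10,A23,Ge24}, says that subcritical cocycles are almost reducible. So Theorem \ref{thm-noncritical} covers no new cocycles. It does, however, remove that deep result from the applications in \cite{HWWZ} to the Schr\"odinger cocycles $S_{v,E}=\left(\begin{smallmatrix}E-v&-1\\1&0\end{smallmatrix}\right)$.

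\begin{Corollary}\label{cor-schrodinger}
Fix $\alpha\in\R\setminus\Q$. The map $T_{(\alpha,S_{v,E})}$ is M\"obius disjoint for every $E\in\R$ if $v\in C^\omega(\T,\R)$ is typical in the measure-theoretic sense of \cite{A15}, or if $v(x)=2\lambda\cos2\pi x$ with $\lambda\neq\pm1$.
\end{Corollary}

Let us compare the two proofs. In \cite{HWWZ} the conjugacies are rebuilt with quantitative bounds. This is done by Aubry duality and almost localization \cite{AJ10} when $\alpha$ is not exponentially Liouvillean, and otherwise by a KAM scheme combining \cite{E92} and \cite{HY12}. Elliptic normal forms are then handled by the complexity criterion of Huang, Wang and Ye \cite{HWY19}, and parabolic ones by a separate argument with Dirichlet characters in short intervals.

We keep the criterion of \cite{HWY19}, which is our only input from number theory, but we construct no conjugacy. There are two steps.
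\begin{enumerate}
\item A zero exponent forces $\min\|A_{2n}\|\le3\max\|A_n\|$ on each horizontal circle, where $A_n$ is the $n$-th iterate. By analyticity the minimum can be replaced by a maximum at a small cost. Thus doubling $n$ hardly increases $\ln\|A_n\|$.
\item For any analytic cocycle, the mean complexity up to time $N$ is controlled by the \emph{logarithm} of $\max_{|n|<N}\|A_n\|$ in a strip.
\end{enumerate}
In \cite{HWWZ} the complexity is bounded by a power of the norm of a conjugacy. The logarithm in (2) is the reason why the crude bound from (1) suffices, and why no case distinction is needed.

The closest precedent for step (1) is the work of Avila, Jitomirskaya and Sadel \cite[Sections 2--4]{AJS14}, which draws on \cite{A10}. They combine a harmonic measure estimate with a comparison of $A_n$ and $A_{2n}$ to get domination from a positive exponent. We run this scheme in the opposite direction and iterate it. Our Lemma \ref{lem-doubling} is a relative of the avalanche principle \cite{GS01}, and of the local-to-global property of chains in hyperbolic spaces (see \cite{OR}). Lemma \ref{lem-cartan} is a variant of Cartan's minimum modulus estimate \cite[Lecture 11]{L96}, and plays the part of \cite[Lemma 2.1]{AJS14}. The use of one rational approximation over a very long range of scales is as in \cite{BJ02}. Step (2) consists of Jensen's formula and a double counting in the style of Crofton's formula. Both steps are proved in full below.

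Section \ref{sec-prelim} fixes the notation. In Section \ref{sec-main} we state the two steps as propositions and deduce the results above. The propositions are proved in Sections \ref{sec-growth} and \ref{sec-complexity}.

\section{Notations and preliminaries}\label{sec-prelim}

\subsection{Norms and metrics}
We write $|v|$ for the Hermitian norm on $\C^2$ and $\|B\|$ for the operator norm. For $B\in SL(2,\C)$ we have
\[
\|B^{-1}\|=\|B\|=\max_{|a|=|b|=1}|\det(Ba,b)|\ge1.
\]
An analytic map $F$ on $\T$ belongs to $C^\omega_h$ if it extends holomorphically to a neighbourhood of the closed strip $|\Im z|\le h$. For $0\le s\le h$ we then put $\|F\|_s=\max_{|\Im z|\le s}\|F(z)\|$.

We identify $\varphi\in\T$ with the line through $e_\varphi=(\cos\pi\varphi,\sin\pi\varphi)$, so that $\RP$ is a circle of length $1$. On $\T\times\RP$ we use the metric
\[
d\big((x,\varphi),(x',\varphi')\big)=\|x-x'\|_\T+\|\varphi-\varphi'\|_\T,
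\]
where $\|\cdot\|_\T$ is the distance to the nearest integer.

\subsection{Rational approximation}\label{subsec-rational}
Call $q\ge1$ a \emph{denominator} of $\alpha$ if $|\alpha-p/q|<q^{-2}$ for some $p$ coprime to $q$. By Dirichlet's theorem there are infinitely many. For $0\le k<q$ the point $k\alpha$ is within $1/q$ of $kp/q$. Hence every closed interval of length $4/q$ contains, modulo $1$, one of these points $k\alpha$. We need no other property of $\alpha$.

\subsection{Lyapunov exponent and almost reducibility}\label{subsec-ar}
The iterates $A_n$, $n\in\Z$, are determined by $A_1=A$ and
\[
A_{m+n}(z)=A_m(z+n\alpha)A_n(z).
\]
The Lyapunov exponent of a continuous $SL(2,\C)$-cocycle is
\[
L(\alpha,A)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x)\|\,dx=\inf_{n\ge1}\frac1n\int_\T\ln\|A_n(x)\|\,dx .
\]
For $A\in C^\omega_h$ and $|y|\le h$, put $L_A(y)=L(\alpha,A(\cdot+iy))$. Thus subcriticality means that $L_A=0$ on $[-h,h]$ for some $h>0$.

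As in \cite{A10} and \cite[Section 5.2]{HWWZ}, almost reducibility refers to a fixed strip. It means that there are $h>0$, $D\in SL(2,\R)$ and $B_j\in C_h^\omega(\T,PSL(2,\R))$ such that $A\in C^\omega_h$ and
\begin{equation}\label{eq-ar}
A^{(j)}:=B_j(\cdot+\alpha)^{-1}A(\cdot)B_j(\cdot)\quad\text{satisfies}\quad\|A^{(j)}-D\|_h\to0.
\end{equation}
The sign ambiguity in $PSL(2,\R)$ affects no norm of an iterate. See Remark \ref{rem-definition} for a weaker reading of the definition.

\subsection{Measure complexity}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$, and set
\[
\bar d_N(p,p')=\frac1N\sum_{k=0}^{N-1}d(T^kp,T^kp').
\]
For an invariant Borel probability measure $\rho$, let $S_N(\rho,\epsilon)$ be the least number of open $\bar d_N$-balls of radius $\epsilon$ whose union has measure greater than $1-\epsilon$. The following criterion is derived in \cite{HWY19} from the averaged Chowla estimate of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT15}.

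\begin{Theorem}[{\cite[Theorems 1.1 and 1.2]{HWY19}}]\label{thm-hwy}
Each of the following conditions implies that $T$ is M\"obius disjoint.
\begin{enumerate}
\item[(a)] For every invariant $\rho$ and all $\epsilon,\tau>0$, one has $\liminf_{N\to\infty}N^{-\tau}S_N(\rho,\epsilon)=0$.
\item[(b)] For every invariant $\rho$, the eigenfunctions of $T$ span a dense subspace of $L^2(\rho)$.
\end{enumerate}
\end{Theorem}

\section{Proof of the main theorems}\label{sec-main}

\subsection{Growth and complexity}
Here are the two estimates on which the proof rests.

\begin{Proposition}\label{prop-growth}
Let $\alpha\in\R\setminus\Q$ and $A\in C_h^\omega(\T,SL(2,\R))$, with $L_A=0$ on $[-h,h]$. There is a constant $C$ such that, for infinitely many $N$,
\[
\max_{|n|<N}\ln\|A_n\|_{h/2}\le C(\ln N)^5 .
\]
\end{Proposition}

\begin{Proposition}\label{prop-complexity}
Let $A\in C_h^\omega(\T,SL(2,\R))$ and $T=T_{(\alpha,A)}$. For all $N\ge1$ and $0<\epsilon<1$, the space $\T\times\RP$ is covered by at most
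\[
C(h)\,\epsilon^{-2}\Big(1+\max_{|n|<N}\ln\|A_n\|_h\Big)
\]
open $\bar d_N$-balls of radius $\epsilon$.
\end{Proposition}

\subsection{Proof of Theorem \ref{thm-noncritical}}
Suppose first that $(\alpha,A)$ is subcritical. We apply Proposition \ref{prop-growth}, and then Proposition \ref{prop-complexity} with $h/2$ in place of $h$. For infinitely many $N$ this gives
\[
S_N(\rho,\epsilon)\le C\epsilon^{-2}(\ln N)^5
\]
for all invariant $\rho$ and all $0<\epsilon<1$. So Theorem \ref{thm-hwy}(a) applies.

The case $L(\alpha,A)>0$ is standard, and we argue as in \cite[Section 3.3]{HWWZ}. Oseledets' theorem gives measurable invariant graphs $\phi^\pm:\T\to\RP$, distinct almost everywhere, such that
\[
\|A_n(x)\cdot\varphi-\phi^+(x+n\alpha)\|_\T\to0\qquad\text{for a.e. $x$ and all }\varphi\ne\phi^-(x).
\]
Let $F(x,\varphi)=\min_\pm\|\varphi-\phi^\pm(x)\|_\T$. Any invariant $\rho$ projects to Lebesgue measure on $\T$, so $F\circ T^n\to0$ holds $\rho$-almost everywhere. By invariance and dominated convergence, $\int F\,d\rho=0$. Thus $\rho$ is carried by the two graphs. The functions equal to $e^{2\pi ikx}$ on one graph and to $0$ on the other are eigenfunctions (or zero), and they span a dense subspace of $L^2(\rho)$. So Theorem \ref{thm-hwy}(b) applies. \qed

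\subsection{Proof of Theorem \ref{thm-main}}
By Theorem \ref{thm-noncritical}, it is enough to check the following.

\begin{Lemma}\label{lem-dichotomy}
An almost reducible cocycle with $L(\alpha,A)=0$ is subcritical.
\end{Lemma}

\begin{proof}
In \eqref{eq-ar} each $B_j$ is bounded on the strip, so $L_{A^{(j)}}=L_A$ on $[-h,h]$. Apply Lemma \ref{lem-doubling} below to $A^{(j)}$ and let $j\to\infty$. This gives $\|D^{2n}\|\le3\|D^n\|$ for all $n\ge1$, so $D$ has spectral radius $1$. For $|y|\le h$ and $n\ge1$,
\[
0\le L_A(y)\le\lim_{j\to\infty}\frac1n\ln\|A^{(j)}_n\|_h=\frac1n\ln\|D^n\|,
\]
and the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\begin{Remark}\label{rem-definition}
One could ask only that the conjugacy class of $A$ accumulate on a constant in $C^\omega$, with no common strip for the $B_j$. The lemma remains true. Indeed, by \cite[Theorem 5 and the discussion around it]{A15}, the right derivative of $L_A/2\pi$ at $0$ is a non-negative integer, it is upper semicontinuous in $A$, and it vanishes exactly when $L_A$ is constant near $0$. It is invariant under conjugacy and vanishes for constant cocycles, so it vanishes for $A$.
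\end{Remark}

\subsection{Proof of Corollary \ref{cor-schrodinger}}
If $E$ lies outside the spectrum of the Schr\"odinger operator with potential $v$, the cocycle is uniformly hyperbolic and its exponent is positive. Let $E$ be in the spectrum. For typical $v$, the Main Theorem of \cite{A15} says that the cocycle is subcritical or has positive exponent. For $v=2\lambda\cos2\pi x$ with $\lambda\ne0$, we have $L_{S_{v,E}}(y)=\max\{0,\ln|\lambda|+2\pi|y|\}$ by \cite[Theorem 19]{A15}, which gives the same alternative when $|\lambda|\ne1$. For $\lambda=0$ the function $L_{S_{v,E}}$ is constant. In all cases Theorem \ref{thm-noncritical} applies. \qed

\section{Growth of subcritical cocycles: proof of Proposition \ref{prop-growth}}\label{sec-growth}

\subsection{A doubling inequality}
The vanishing of the exponent enters only through the next lemma.

\begin{Lemma}\label{lem-doubling}
Let $A:\T\to SL(2,\C)$ be continuous with $L(\alpha,A)=0$. Then for every $n\ge1$,
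\[
\min_{x\in\T}\|A_{2n}(x)\|\le3\max_{x\in\T}\|A_n(x)\|.
\]
\end{Lemma}

\begin{proof}
For $P,Q\in SL(2,\C)$ and $v\in\C^2$ we have the Ptolemy-type inequality
\begin{equation}\label{eq-ptolemy}
\|QP\|\,|Pv|\le\|P\|\,|QPv|+\|Q\|\,|v|.
\end{equation}
Indeed, Cramer's rule for the three vectors $Pv$, $Pa$, $Q^{-1}b$ reads
\[
\det(QPa,b)\,Pv=\det(QPv,b)\,Pa+\det(a,v)\,Q^{-1}b,
\]
and we maximize over unit vectors $a,b$.

Suppose that the lemma fails for some $n$. Fix $x$, choose a unit vector $v_0$ with $|A_n(x)v_0|\ge1$, and let $v_k=A_{kn}(x)v_0$. Take $v=v_{k-1}$, $P=A_n(x+(k-1)n\alpha)$ and $Q=A_n(x+kn\alpha)$ in \eqref{eq-ptolemy}. Since $QP$ is a value of $A_{2n}$, we get
\[
3|v_k|\le|v_{k+1}|+|v_{k-1}|\qquad(k\ge1).
\]
As $|v_1|\ge|v_0|$, induction gives $|v_{k+1}|\ge2|v_k|$ for $k\ge1$. Hence $\|A_{kn}(x)\|\ge2^{k-1}$ for all $x$ and $k\ge 1$. So $L(\alpha,A)\ge(\ln2)/n$, a contradiction.
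\end{proof}

\subsection{From minima to maxima}
A bounded holomorphic function which is small somewhere on each horizontal line near the origin is also small at the origin.

\begin{Lemma}\label{lem-cartan}
Let $f$ be holomorphic near the closed unit disc, with $|f|\le1$ on the disc, and let $K\in\R$. Suppose that for each $t\in[-\frac18,\frac18]$ there is a point $w_t$ with
\[
\Im w_t=t,\qquad|w_t|\le\tfrac14,\qquad|f(w_t)|\le e^{-K}.
\]
Then $|f(0)|\le e^{-K/9}$.
\end{Lemma}

\begin{proof}
We may assume $f(0)\ne0$. Put $\Delta=-\ln|f(0)|$. Let $a_1,\dots,a_m$ be the zeros of $f$ in $|w|<\frac12$, with multiplicity, and write
\[
f(w)=g(w)\prod_{i=1}^m\frac{w-a_i}{1-\bar a_iw}.
\]
By the maximum principle, $|g|\le1$. Evaluating at $0$, we find $m\ln2\le\Delta$ and $-\ln|g(0)|\le\Delta$. The function $-\ln|g|$ is non-negative and harmonic in $|w|<\frac12$, so Harnack's inequality bounds it by $3\Delta$ on $|w|\le\frac14$. Therefore
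\[
K\le-\ln|f(w_t)|\le3\Delta+\sum_{i=1}^m\ln\frac2{|t-\Im a_i|}.
\]
Now average over $t\in[-\frac18,\frac18]$. The mean of $\ln(2/|t-b|)$ is largest for $b=0$, where it equals $1+4\ln2<6\ln2$. Hence $K\le3\Delta+6m\ln2\le9\Delta$.
\end{proof}

\subsection{Iterative lemma}
Let $A$ be as in Proposition \ref{prop-growth}. Fix a denominator $q$ of $\alpha$ and set
\[
r=16/q,\qquad\Lambda=\ln3+2q\ln\|A\|_h .
\]

\begin{Lemma}\label{lem-iterative}
For all integers $n,l\ge1$ and all $s$ with $lr\le s\le h$,
\[
\ln\|A_{2n}\|_{s-lr}\le\big(1+(8/9)^l\big)\ln\|A_n\|_s+\Lambda .
\]
\end{Lemma}

\begin{proof}
Put $M=\ln\|A_n\|_s+\Lambda$ and $U(\sigma)=\ln\|A_{2n}\|_\sigma$. For $|y|\le s$, Lemma \ref{lem-doubling} applied to $A(\cdot+iy)$ gives a point $z$ with $\Im z=y$ and $\|A_{2n}(z)\|\le3\|A_n\|_s$. Since
\[
A_{2n}(z+k\alpha)=A_k(z+2n\alpha)\,A_{2n}(z)\,A_k(z)^{-1},
\]
we have $\|A_{2n}(z+k\alpha)\|\le e^M$ for $0\le k<q$. By Section \ref{subsec-rational}, every closed horizontal segment of length $4/q=r/4$ in the strip $|\Im z|\le s$ therefore contains a point where $\|A_{2n}\|\le e^M$.

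Let $r\le\sigma\le s$. Choose $z_0$ with $|\Im z_0|\le\sigma-r$ and unit vectors $a,b$ such that $|\det(A_{2n}(z_0)a,b)|=e^{U(\sigma-r)}$. The function
\[
f(w)=e^{-U(\sigma)}\det\big(A_{2n}(z_0+rw)a,b\big)
\]
is bounded by $1$ on the unit disc. For $|t|\le\frac18$, the segment $\{\Im w=t,\ |\Re w|\le\frac18\}$ lies in $|w|\le\frac14$, and $w\mapsto z_0+rw$ maps it to a horizontal segment of length $r/4$ in the strip. So Lemma \ref{lem-cartan} applies with $K=U(\sigma)-M$. It gives $U(\sigma-r)-U(\sigma)\le-K/9$, that is,
\[
U(\sigma-r)-M\le\tfrac89\,\big(U(\sigma)-M\big).
\]
Use this for $\sigma=s,\,s-r,\dots,\,s-(l-1)r$. Since $U(s)\le2\ln\|A_n\|_s$, we obtain
\[
U(s-lr)-M\le(8/9)^l\big(U(s)-M\big)\le(8/9)^l\ln\|A_n\|_s.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-growth}}
Let $J=\lfloor q^{1/3}\rfloor$ and $N=2^J$. For every sufficiently large denominator $q$,
\[
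J^2r\le16q^{-1/3}\le h/2\qquad\text{and}\qquad\big(1+(8/9)^J\big)^J\le2 .
\]
For $0\le j\le J$, put $s_j=h-jJr\ge h/2$ and $M_j=\ln\|A_{2^j}\|_{s_j}$. Then $M_0\le\Lambda$, and Lemma \ref{lem-iterative} with $n=2^j$, $l=J$, $s=s_j$ gives
\[
M_{j+1}\le\big(1+(8/9)^J\big)M_j+\Lambda\qquad(0\le j<J).
\]
Hence $M_j\le2J\Lambda$ for $j<J$. Every $0\le n<N$ is a sum of at most $J$ powers $2^j$ with $j<J$, so
\[
\ln\|A_{-n}\|_{h/2}=\ln\|A_n\|_{h/2}\le2J^2\Lambda .
\]
Finally $q<(J+1)^3$, so $2J^2\Lambda\le C(\ln N)^5$ with $C$ depending only on $\|A\|_h$. As there are infinitely many denominators, the proof is complete. \qed

\section{Complexity estimate: proof of Proposition \ref{prop-complexity}}\label{sec-complexity}

We first bound the length of the image of a horizontal circle, and then bound the complexity in terms of such lengths.

\begin{Lemma}\label{lem-length}
Let $B\in C^\omega_h(\T,SL(2,\R))$ and $\varphi\in\RP$. The loop $x\mapsto B(x)\cdot\varphi$ in $\RP$ has length at most $\lceil1/h\rceil\,(1+2\log_2\|B\|_h)$.
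\end{Lemma}

\begin{proof}
Cover $\T$ by $\lceil1/h\rceil$ intervals of length $h$. Let $I$ be one of them, let $x_0$ be its centre, and put $\psi_0=B(x_0)\cdot\varphi$. The length of the loop over $I$ equals
\[
\int_{\RP}\#\{x\in I:B(x)\cdot\varphi=\psi\}\,d\psi .
\]
The points being counted are zeros of $f(z)=\det(B(z)e_\varphi,e_\psi)$. We have $|f|\le\|B\|_h$ on the disc $|z-x_0|\le h$, and
\[
|f(x_0)|\ge\|B\|_h^{-1}\,|\sin\pi(\psi-\psi_0)|.
\]
For $\psi\ne\psi_0$, Jensen's formula shows that $f$ has at most $2\log_2\|B\|_h-\log_2|\sin\pi(\psi-\psi_0)|$ zeros in $|z-x_0|\le h/2$. Integrate in $\psi$, using $\int_0^1\log_2(\sin\pi t)\,dt=-1$.
\end{proof}

\begin{Lemma}\label{lem-covering}
Let $T=T_{(\alpha,A)}$. Suppose that the loop $x\mapsto T^n(x,\psi)$ has $d$-length at most $V$ for all $|n|<N$ and all $\psi\in\RP$. Then, for $0<\delta<1$, the space $\T\times\RP$ is covered by at most $V/\delta^2$ open $\bar d_N$-balls of radius $3\delta$.
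\end{Lemma}

\begin{proof}
All distances in this proof refer to $\bar d_N$. Choose $l\in\{0,\dots,N-1\}$ and $\psi\in\RP$ uniformly and independently, and consider the random loop
\[
\Gamma=T^{-l}(\T\times\{\psi\}).
\]
Its $\bar d_N$-length is at most the average, over $0\le k<N$, of the $d$-lengths of the loops $T^{k-l}(\T\times\{\psi\})$. So it is at most $V$. Since $V\ge1>\delta$, the loop $\Gamma$ contains at most $V/\delta$ points at mutual distance at least $\delta$.

For an arc $I$ in a fibre $\{x\}\times\RP$, put
\[
\nu(I)=\frac1N\sum_{k=0}^{N-1}|T^kI|,
\]
where $|T^kI|$ is the length of the arc $T^kI$. This number has two meanings. It bounds the $\bar d_N$-diameter of $I$. It is also the probability that $\Gamma$ meets $I$, because $\Gamma$ meets $I$ exactly when $\T\times\{\psi\}$ meets $T^lI$. As $I$ grows from a point to the whole fibre, $\nu(I)$ increases continuously from $0$ to $1$. Hence each point $p$ lies in an arc $I_p$ with $\nu(I_p)=\delta$.

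Let $Z$ be a maximal set of points at mutual distance at least $3\delta$. It is finite by compactness. The arcs $I_p$, $p\in Z$, are at mutual distance at least $\delta$, so $\Gamma$ always meets at most $V/\delta$ of them. On average it meets $\delta\,\#Z$ of them. Therefore $\#Z\le V/\delta^2$. By maximality, the open balls of radius $3\delta$ centred in $Z$ cover the space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-complexity}]
We have $T^n(x,\psi)=(x+n\alpha,A_n(x)\cdot\psi)$. By Lemma \ref{lem-length} applied to $B=A_n$, the hypothesis of Lemma \ref{lem-covering} holds with
\[
V=1+\lceil1/h\rceil\Big(1+2\max_{|n|<N}\log_2\|A_n\|_h\Big).
\]
Taking $\delta=\epsilon/3$ gives the result.
\end{proof}

\end{document}
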